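# Nearly Optimal Consensus with Short Messages on Random Networks, and Distributed Nesterov Methods without the Spectral Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ nodes, joined by randomly failing links, that seek the average of their data or a minimizer of the sum of their convex costs. For general random networks, known high-accuracy methods with short messages pay a power of the inverse spectral gap per averaging step. The only evident obstacle is the time $T$ that a rumor needs to travel between two nodes, and $T$ can be exponentially smaller. We close this gap up to a factor $N^{o(1)}$. On every network with independent link failures, and for every pairwise gossip scheme, exact sums can be computed in $TN^{o(1)}$ rounds, with messages only $O(\log N)$ bits longer than one node's input. No protocol can use fewer than $T$ rounds. Our protocol is designed from the law of the network and has no knowledge of future links. Correlated failures add one explicit term to $T$. As a consequence, Nesterov's method reaches an optimality gap $O(1/k^2)$ in $TN^{o(1)}k\log k$ rounds. We also prove that symmetry of the failures is essential. If the two directions of a link fail independently, there are networks with $T\le5$ on which every protocol with $B$-bit messages needs $\Omega(\sqrt{N/B})$ rounds.

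**Keywords:** Consensus, randomized gossip, distributed optimization, random networks, Nesterov gradient, lower bounds.

## I. Introduction

We study a network in which node $i$ knows a convex cost $f_i:\mathbb R^d\to\mathbb R$ and all nodes want a minimizer of $\sum_{i=1}^Nf_i(x)$. The working links are redrawn independently in every round, and a message holds about one vector of length $d$. In sensor networks $d$ may be one while $N$ is large, so a message cannot list its contributors or describe the topology.

For this problem, Jakovetić, Xavier, and Moura [1] showed that Nesterov's acceleration survives random link failures. Their method mD–NC has expected optimality gap $O(1/k^2)$ after $k$ gradient steps. Each step is followed by about $\log(Nk)/(1-\overline\mu)$ consensus rounds, where $1-\overline\mu$ is the mean square spectral gap of the weight matrices. The dependence on $k$ is thus the centralized one, up to a logarithm. This leaves the question of how much the network must cost.

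The cost of averaging is at least the *flooding time* $T$, the time for a rumor to travel between the worst pair of nodes. It is not clear that short messages can come close to it. A rumor is fast because it is copied, while a sum must count every input exactly once. Linear consensus avoids double counting by conserving mass, and then it moves only as fast as diffusion. On a static network a spanning tree resolves the conflict. On a random network, every spanning tree may contain links that are almost never online, even when $T$ is small.

We prove three results.

1. Exact sums can be computed with short messages in $(T+\gamma)N^{o(1)}$ rounds (Theorem 1). The parameter $\gamma$ measures the correlation between pairs of links. It is at most one for independent link failures and for pairwise gossip. For these models the bound is therefore optimal, up to $N^{o(1)}$, on **every** graph and for **every** choice of probabilities.
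2. The same quantity replaces the inverse spectral gap in the cost of a distributed Nesterov method (Theorem 2).
3. If each direction of a link fails independently, then constant flooding time is compatible with a polynomial lower bound for all protocols with short messages (Theorem 8).

The protocol merges clusters of nodes, each of which can already add up its own values. A cluster that meets many other clusters, even rarely, can usually be placed in a large expander of clusters, where diffusion is fast. A cluster that meets few others has a predictable exit, which flooding reaches quickly. In both cases we merge many clusters while calling the previous level only polylogarithmically many times.

**Brief comment on the literature.** Boyd et al. [2] characterize the averaging time of randomized gossip by a spectral gap. For gossip-based optimization, the worst-case network factor is the inverse square root of the gap on static networks [3], and the inverse gap on adversarially varying ones [4]. Reference [5] treats slowly varying networks. For pairwise gossip on general graphs, Even et al. [6] obtain the accelerated time constant $O(\sqrt{R_{\max}/\lambda_2})$. Here $\lambda_2$ is the gap of the mean Laplacian and $R_{\max}$ is the largest effective resistance of a link. All these quantities can be polynomially larger than $T$.

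Mosk-Aoyama and Shah [7] estimate sums at the speed of rumor spreading, but relative accuracy $\varepsilon$ costs a factor $\varepsilon^{-2}$. Network coding [8] delivers all $N$ inputs to all nodes, with $N$ coefficients in each message. Lifted Markov chains [9] mix in time proportional to the diameter on static graphs. The closest predecessor of Theorem 1 that we know is due to Narayanan [10]. He beats the spectral bound, on two well-connected graphs joined by a sparse cut, by amplifying the updates across the cut. Theorem 1 needs no assumption on the shape of the graph.

We borrow fragment merging from [11], expander decompositions and hierarchies from [12], [13], and the separate treatment of clusters with many and few neighbors from spanner constructions [14]. Those works have links that can be reused at will. Here a given link may appear only once during the whole computation.

Polynomial lower bounds for sums are known for directed networks of unknown topology [15] and under adversarial crashes [16]. In Theorem 8 the failures are independent and their law is known. Its proof uses the information method of [17], [18].

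**Paper organization.** Section II gives the model, the algorithm, and Theorems 1 and 2. Sections III and IV prove them. Section V states the lower bound for one-way failures, and Section VI proves it. Section VII discusses extensions and limitations, Section VIII gives an example, and Section IX concludes. One lemma is proved in the Appendix.

**Notation.** Logarithms are natural unless a base is shown. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. We write $\mathbf 1$ for the all-ones vector, $J=\mathbf 1\mathbf 1^\top/N$, and $\mathcal I_{\mathcal A}$ for the indicator of an event $\mathcal A$. Throughout, $N\ge3$.

## II. Algorithm and Convergence Rate

### A. Problem model

**Random network model.** Let $E(t)$ be the set of undirected links that are online in round $t$, and let $p_e=\mathbb P(e\in E(1))$.

*Assumption 1 (Random network).* The sets $E(1),E(2),\dots$ are independent and identically distributed.

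*Assumption 2 (Connectedness).* The graph of the links with $p_e>0$ is connected.

This is the model of [1], with $E(t)$ the off-diagonal support of the symmetric stochastic weight matrix $W(t)$.

A *journey of length $t$* is a sequence of nodes $i_0,\dots,i_t$ such that, for every $s$, either $i_s=i_{s-1}$ or $\{i_{s-1},i_s\}\in E(s)$. Define

$$T:=\min\Big\{t:\ \mathbb P(\text{there is a journey of length }t\text{ from }i\text{ to }j)\ge\tfrac12\ \text{ for all }i,j\Big\},$$

$$\gamma:=\max_{e\ne e',\ p_ep_{e'}>0}\ \frac{\mathbb P(e,e'\in E(1))}{p_e\,p_{e'}}.$$

Independent links have $\gamma=1$. Pairwise gossip activates one link per round, so it has $\gamma=0$. Suppose next that links fail independently and that, in addition, node $i$ is awake independently with probability $u_i$. Then $\gamma\le1/\min_iu_i\le2T$, because a node must wake up before it can be reached. In all three cases $T+\gamma\le3T$.

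For any admissible weights, with $\overline\mu=\|\mathbb E[W(1)^2]-J\|^{1/2}$,

$$T\le\left\lceil\frac{\log(2N^2)}{1-\overline\mu}\right\rceil.\tag{1}$$

Indeed, Lemma 1 of [1] gives $\mathbb E\|W(t)\cdots W(1)-J\|\le N\overline\mu^{\,t}$. For $t$ equal to the right side of (1), Markov's inequality shows that this norm is below $1/N$ with probability at least $1/2$. All entries of the product are then positive, so all journeys exist.

**Communication model.** In each round, every node broadcasts one message, chosen before the round starts. It receives the messages and the identities of its current neighbors. Since links are undirected, it also learns who heard it. The nodes share a clock and random bits that are independent of the network. We use these bits only to let the two ends of a link toss a common coin.

A protocol may depend on the law of $E(1)$, as the optimized weights of [2], [19] do. Section VII relaxes this.

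**Optimization model.** The nodes minimize $f=\sum_if_i$ over $\mathbb R^d$, from a common starting point $x(0)$.

*Assumption 3 (Costs).* Each $f_i$ is convex and has an $L$-Lipschitz gradient of norm at most $G$. The function $f$ has a minimizer $x^\star$ with $\|x(0)-x^\star\|\le R$. The nodes know the positive numbers $L,G,R$.

This is the function class of [1]. We write $f^\star=f(x^\star)$.

### B. Averaging time

*Theorem 1.* Let Assumptions 1 and 2 hold, and put

$$\tau:=(T+\gamma)\exp\big(c\sqrt{\log N\,\log\log N}\big),$$

where $c$ is a sufficiently large absolute constant.

(a) For all integers $d,b\ge1$ and all $\delta\in(0,1)$, there is a protocol with at most $\tau\log(2/\delta)$ rounds and messages of $db+O(\log N)$ bits that has the following property. For any inputs $v_1,\dots,v_N\in\{0,\dots,2^b-1\}^d$, with probability at least $1-\delta$, all nodes output $\sum_iv_i$ exactly.

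(b) Suppose that, for every assignment of one input bit per node, each node outputs the sum with probability at least $3/4$. Then the protocol has at least $T$ rounds, whatever its message length.

For real data in $[0,1]^d$, rounding to $b=O(\log(2/\varepsilon))$ bits gives every coordinate of the average to within $\varepsilon$.

### C. The gradient method and its rate

We keep the two time scales of mD–NC and use Theorem 1 as the inner loop.

**Algorithm 1.** Node $i$ sets $x_i(0)=y_i(0)=x(0)$. For $k=1,2,\dots$:

1. Node $i$ rounds each coordinate of $\nabla f_i(y_i(k-1))$ to the nearest multiple of $LR/(2\sqrt d\,k^3)$.
2. The nodes encode these vectors as nonnegative integers, using a common shift and scale. They add them by Theorem 1 with failure probability $\delta/(2k^2)$. Let $g_i(k)$ be the resulting average at node $i$.
3. Node $i$ sets
$$x_i(k)=y_i(k-1)-\frac1Lg_i(k),\qquad y_i(k)=x_i(k)+\frac{k-1}{k+2}\big(x_i(k)-x_i(k-1)\big).$$

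*Theorem 2.* Let Assumptions 1–3 hold. With probability at least $1-\delta$, for all $i$ and all $k\ge1$,

$$\frac{f(x_i(k))-f^\star}{N}\le\frac{8LR^2}{(k+1)^2}.$$

The first $k$ iterations use $k$ gradient evaluations per node and $\mathcal K\le2\tau k\log(2k/\delta)$ rounds. Their messages have $O\big(d\log(2+kdG/(LR))+\log N\big)$ bits.

When $\gamma=O(T)$, inequality (1) shows that $\tau$ exceeds the network factor of mD–NC by at most $N^{o(1)}$. It can be smaller by a factor $N^{1-o(1)}$, even against the best weights (Section VIII).

## III. Intermediate Results

In this section and in Lemma 7, $N$ exceeds a sufficiently large absolute constant. Set

$$M:=\Big\lceil e^{\sqrt{\log N\log\log N}}\Big\rceil,\qquad \ell:=\lceil4M^2T+\gamma\rceil,\qquad \lambda:=\lceil13\log_2N\rceil .$$

A *word* is a residue modulo $2^\lambda$. A *window* is a block of $\ell$ rounds.

All our protocols follow fixed schedules. We say that a protocol *succeeds with probability $p$* if it is correct for all inputs on some event of probability at least $p$ that depends only on the links and the coins. We may therefore take union bounds over calls whose inputs come from earlier calls.

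**Clusters.** Fix a partition of the nodes into $n$ *clusters*. A cluster *holds* a word if all its nodes know it. The partition is *$A$-countable* if there is an $A$-round protocol with one-word messages that succeeds with probability $2/3$ at the following task: given one bit per node, tell every node the number of ones in its cluster. The partition into singletons is $0$-countable. We assume below that the partition is $A$-countable.

For distinct clusters $C,C'$, let $w_{CC'}$ be the sum of $p_e$ over the links between them, and let

$$\widehat w_{CC'}:=\min\{1,\ell\,w_{CC'}\}.$$

The pair $\{C,C'\}$ is *heavy* if $\widehat w_{CC'}=1$, and *light* otherwise. The cluster $C$ is *wide* if $\sum_{C'\ne C}\widehat w_{CC'}\ge M$, and *narrow* otherwise.

**Marked contacts.** Suppose we are given a number $0\le q_\pi\le\widehat w_\pi$ for each pair $\pi$ of clusters. During a window, whenever a link between the clusters of $\pi$ is online, its two ends *mark* it with probability $q_\pi/(\ell w_\pi)$, using a fresh common coin. Let $X_\pi$ be the total number of these marks. The next lemma is the only place where $\gamma$ is used.

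*Lemma 3.* We have $\mathbb E X_\pi=q_\pi$ and $\mathbb E[X_\pi X_{\pi'}]\le q_\pi\mathcal I_{\{\pi=\pi'\}}+2q_\pi q_{\pi'}$.

*Proof.* Write $X_\pi$ as a sum of indicators indexed by a link and a round. The mean is immediate. In the expansion of $X_\pi X_{\pi'}$, equal indices contribute $q_\pi\mathcal I_{\{\pi=\pi'\}}$. Different rounds are independent and contribute at most $q_\pi q_{\pi'}$. Different links in the same round contribute at most $\ell\gamma(q_\pi/\ell)(q_{\pi'}/\ell)\le q_\pi q_{\pi'}$. ∎

**Basic operations.** A *territory* is a union $U$ of at most $M$ clusters, together with a node $a\in U$, its *agent*, such that for every cluster $C\subseteq U$,

$$\mathbb P(\text{there is a journey of length }T\text{ inside }U\text{ from }a\text{ to a node of }C)\ge\frac1{4M^2}.\tag{2}$$

The sequences $(E(1),\dots,E(T))$ and $(E(T),\dots,E(1))$ have the same law, and links are undirected. Hence (2) also holds for journeys from $C$ to $a$.

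*Lemma 4.* Each operation below can be performed throughout the network in $O((A+\ell)\log^3N)$ rounds, with one-word messages and success probability $1-N^{-2}$.

(a) SUM. Every node has a word. Each cluster comes to hold the sum of the words of its nodes.

(b) COPY. In some clusters, one or more nodes know a word, the same within a cluster. Each such cluster comes to hold its word.

(c) SEND and RETURN. We are given disjoint families of sending and receiving clusters. Each sender is assigned one receiver, with which it forms a heavy pair. A receiver may have many senders. In SEND, each receiver comes to hold the sum of the words held by its senders. In RETURN, each sender comes to hold the word held by its receiver.

(d) FLOOD. We are given disjoint territories. In each one, either all clusters come to hold a word known to the agent, or the agent learns the word held by one specified cluster.

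*Proof.* (a) Count each of the $\lambda$ binary digits separately. Repeat each count $O(\log N)$ times and take the majority. This takes $O(A\log^2N)$ rounds and fails with probability at most $N^{-4}$.

(b) Nodes that do not know the word use zero. Count as in (a). A digit of the word is one exactly when its count is positive.

(c) Take $q_\pi=1/4$ on the assigned pairs. Since $\mathcal I_{\{X=1\}}\ge X-X(X-1)$ for nonnegative integers $X$, Lemma 3 gives

$$\mathbb P(X_\pi=1)\ge\tfrac14-\tfrac2{16}=\tfrac18.\tag{3}$$

For SEND, each sender holds a residual $r$, initially its word. Its nodes broadcast $r$ throughout a window. For each mark, the endpoint in the receiver adds $r$ to a private total. The endpoints in the sender count the marks, the sender learns $X_\pi$ modulo $2^\lambda$ by SUM, and it replaces $r$ by $(1-X_\pi)r$.

The residual plus the amount delivered is invariant modulo $2^\lambda$. Once $X_\pi=1$ has occurred, the residual is zero and stays zero. By (3), within $O(\log N)$ windows this has happened for all senders, except with probability $N^{-4}$. A final SUM collects the private totals.

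For RETURN, the receivers broadcast their words for $O(\log N)$ windows. By (3), some node of every sender hears its receiver, except with probability $N^{-4}$. Apply COPY.

(d) Nodes that know the word repeat it, and nodes listen only to their own territory. Run $\lceil16M^2\log N\rceil$ blocks of $T$ rounds, which is $O(\ell\log N)$ rounds. By (2) or its reversal, a given target is missed with probability at most $N^{-4}$. There are at most $N$ targets. When the targets are clusters, finish with COPY. ∎

**Growing a territory.** The next lemma is where the flooding time enters. The journey always starts at the agent, so its length stays $T$ as the territory grows.

*Lemma 5.* Let $U$ be a territory made of fewer than $M$ clusters, all narrow, and suppose that some node lies outside $U$. Then there is a heavy pair $\{C,C'\}$, with $C\subseteq U$ and $C'\not\subseteq U$, such that $U\cup C'$ is a territory with the same agent.

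*Proof.* A narrow cluster belongs to fewer than $M$ heavy pairs, and the sum of $w$ over its light pairs is below $M/\ell$. So the probability that some link of a light pair leaving $U$ is online during $T$ rounds is at most $TM^2/\ell\le1/4$.

By the definition of $T$, with probability at least $1/2$ some journey of length $T$ from the agent leaves $U$. Thus, with probability at least $1/4$, some such journey first leaves $U$ through a heavy pair. At most $M^2$ heavy pairs leave $U$. One of them, say $\{C,C'\}$, therefore serves as a first exit with probability at least $1/(4M^2)$. Let the journey wait after it enters $C'$. This proves (2) for $C'$ inside $U\cup C'$. For the other clusters, enlarging $U$ can only increase the probability in (2). ∎

**Sums in expanders.** Put $\phi:=1/(32\log_2N)$. For families $\mathcal S,\mathcal S'$ of clusters, we write $q(\mathcal S,\mathcal S')$ and $\nu(\mathcal S)$ for the corresponding sums of weights.

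*Lemma 6.* Let $0\le q_{CC'}\le\widehat w_{CC'}$ be symmetric weights. Let $\nu_C\ge\max\{1,\sum_{C'}q_{CC'}\}$ be integers with $\sum_C\nu_C\le N^2$. Suppose that the clusters are divided into *pieces*, and that every piece $\mathcal P$ satisfies

$$q(\mathcal S,\mathcal P\setminus\mathcal S)\ge\phi\min\{\nu(\mathcal S),\nu(\mathcal P\setminus\mathcal S)\}\quad\text{for all }\mathcal S\subseteq\mathcal P.\tag{4}$$

Let the clusters hold nonnegative integers whose total is at most $N$. Then every cluster can be made to hold the sum over its piece in $O((A+\ell)\log^6N)$ rounds, with one-word messages and success probability $1-N^{-1/2}$.

The proof, in the Appendix, runs linear consensus between clusters over the marked contacts.

## IV. Proofs of Theorems 1 and 2

### A. Coarsening a partition

*Lemma 7.* If a partition with $n$ clusters is $A$-countable, then there is an $A'$-countable partition with $n'$ clusters, where

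$$n'\le1+\frac{7n\log N}{M},\qquad A'=O\big((A+M\ell)\log^7N\big).\tag{5}$$

If $n<M$, then $n'=1$.

The essential feature of (5) is that $M$ multiplies $\ell$ but not $A$.

*Proof.* There are four steps. Steps 1 and 2 collect the values of the narrow clusters at a few nodes and at the wide clusters. Step 3 groups the wide clusters. Step 4 assembles the protocol. All choices of territories and pieces are made in advance, from the law of the network.

**Step 1. Merging the narrow clusters.** Choose one node in each narrow cluster as an agent, and declare all agents active. We proceed in stages. At the start of a stage, the territory of each active agent is reset to its own cluster. Take the active agents in any order, and grow each territory $U$ by repeating the following rule.

- If $U$ has $M$ clusters or contains all nodes, stop. The agent will *retire* at the end of this stage.
- Otherwise take the pair $\{C,C'\}$ from Lemma 5. If $C'$ is narrow and belongs to no territory, add it to $U$.
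- If instead $C'$ is wide or belongs to another territory, stop. The agent is *blocked*, with sender $C$ and receiver $C'$.

The resulting territories are disjoint and consist of narrow clusters.

Draw an arrow from a blocked agent to another blocked agent when the receiver of the first lies in the territory of the second. There are no loops, and all out-degrees are at most one. Each component therefore has at most one cycle, and the graph is 3-colorable. Call the agents of a largest color class *donors*. The receiver of a donor is wide or lies in the territory of a non-donor. Hence the senders and receivers of the donors satisfy the conditions of Lemma 4(c).

Each donor is merged into its receiver if that cluster is wide, and otherwise into the agent whose territory contains the receiver. Donors and retiring agents then become inactive.

At most two thirds of the active agents survive a stage, so none remain after $\lceil3\log N\rceil$ stages. In one stage, at most $\lfloor n/M\rfloor$ agents retire with $M$ clusters. An agent whose territory contains all nodes is the only active agent, so this case occurs at most once. The number of retired agents is therefore at most

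$$1+\lceil3\log N\rceil\lfloor n/M\rfloor.\tag{6}$$

Following the merges assigns each narrow cluster to exactly one *root*, which is a retired agent or a wide cluster. Each wide cluster is its own root.

**Step 2. Moving values along the merges.** Suppose that every cluster holds a word. Each agent starts with the word of its cluster. The *forward pass* executes the stages in order, as follows.

1. Each donor passes its word to its sender by FLOOD.
2. The senders pass these words to the receivers by SEND. A wide receiver adds the result to its word.
3. For $h=1,\dots,M$, the $h$-th cluster of each non-donor territory, if it is a receiver, passes the result to its agent by FLOOD. The agent adds it to its word.

Afterwards every root has the sum of the words assigned to it. The floods in item 3 end at a single node, which ignores duplicates. They do not call COPY, so they take $O(M\ell\log N)$ rounds in total.

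The *backward pass* delivers a word from each root to all clusters assigned to it. It executes the stages in reverse order. When a stage is reached, each of its non-donors knows the word of its root: either it retired in this stage, or it was active in the next stage and has already been served. The non-donors FLOOD their territories, the receivers apply RETURN, and the senders FLOOD to the donors. Now all agents of this stage know their words. After the first stage is reversed, COPY passes each agent's word to its own cluster.

Each pass takes $O((A+M\ell)\log^4N)$ rounds.

**Step 3. Grouping the wide clusters.** Let $\mathcal X$ be the family of wide clusters that are not yet grouped. While $|\mathcal X|>n/M$, we build a *layer* as follows. For $C\in\mathcal X$ put

$$o_C(C'):=\frac M2\cdot\frac{\widehat w_{CC'}}{\sum_{C''}\widehat w_{CC''}}\le\frac{\widehat w_{CC'}}2,$$

and put $o_C:=0$ for $C\notin\mathcal X$. Each $C\in\mathcal X$ thus owns weight $M/2$ in total. For all clusters, define

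$$q_{CC'}:=o_C(C')+o_{C'}(C),\qquad \nu_C:=1+\Big\lfloor\sum_{C'}q_{CC'}\Big\rfloor.$$

Then $q\le\widehat w$ and

$$\sum_C\nu_C\le n+M|\mathcal X|\le2M|\mathcal X|\le N^2.$$

Start with all clusters in one piece. As long as some piece violates (4), split it along a violating cut, and charge the weight of the cut to the side of smaller $\nu$-mass. A cluster $C$ on that side pays at most $\phi\nu_C$. The mass of its piece at least halves, so it pays at most $2\log_2N$ times. The total $q$-weight between the final pieces is therefore at most

$$\phi\cdot2M|\mathcal X|\cdot2\log_2N=M|\mathcal X|/8.$$

It follows that at least half of the clusters of $\mathcal X$ keep at least $M/4$ of their own weight inside their piece. Since $o_C(C')\le1/2$, such a piece has at least $M/2$ clusters. There are at most $2n/M$ pieces of this size. For each such piece $\mathcal P$, declare $\mathcal P\cap\mathcal X$ a group if it is nonempty, and remove it from $\mathcal X$.

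Lemma 6 computes the sums over all groups of the layer at once. Clusters outside these groups take part with input zero.

Each layer at least halves $|\mathcal X|$, so there are at most $\lceil\log_2N\rceil$ layers. At the end, each remaining cluster of $\mathcal X$ forms a group by itself. The number of groups is at most

$$\big(2\lceil\log_2N\rceil+1\big)\,n/M.\tag{7}$$

**Step 4. Finalizing the proof.** Unite two clusters if their roots coincide or are wide clusters of the same group. For large $N$, (6) and (7) give the bound on $n'$. If $n<M$, no cluster is wide and (6) equals one, so $n'=1$.

To count bits in the new clusters, first apply SUM in the old clusters. Then run the forward pass, the layers one after another, and the backward pass. The inputs to Lemma 6 are counts of disjoint sets of nodes, so their total is at most $N$. The running time is as in (5). The failure probability is at most

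$$O(M\log N)\,N^{-2}+O(\log N)\,N^{-1/2}<1/3.$$

Every round either belongs to a call of the old counting protocol or carries one new word. Hence the message length does not grow. ∎

### B. Proof of Theorem 1

(a) Start from the singletons and apply Lemma 7 repeatedly. While $n\ge M$, we have $n'\le8n\log N/M\le n/\sqrt M$. Once $n<M$, one more application leaves a single cluster. The number of applications is thus

$$j\le1+\frac{2\log N}{\log M}=O\Big(\sqrt{\log N/\log\log N}\Big).$$

Also $M\ell\le5M^3(T+\gamma)$. Unwinding (5), the partition with one cluster is $A$-countable with

$$A\le j\,\big(O(\log^7N)\big)^{j}M\ell\le(T+\gamma)\exp\big(O(\sqrt{\log N\log\log N})\big).$$

If $N$ is below the absolute constant of Section III, flooding the $N$ bits one at a time gives the same bound.

To add the vectors, it suffices to count each of their $db$ binary digits. Run $\lceil db/\lambda\rceil$ counts at a time, in the same rounds and with the same coins. Messages then have at most $db+\lambda$ bits, and there are at most $\lambda$ batches. The counts in a batch share one success event. Repeat each batch $O(\log(2\lambda/\delta))$ times and take majorities. The total failure probability is at most $\delta$, and the extra factors that depend on $N$ are absorbed by $c$.

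(b) Suppose that the protocol has $t<T$ rounds. For some nodes $i\ne j$, with probability greater than $1/2$ there is no journey of length $t$ from $i$ to $j$. On this event, flipping the bit of $i$ does not change the output of $j$. So $j$ errs with probability greater than $1/4$ on one of the two inputs. ∎

### C. Proof of Theorem 2

Since $\sum_k\delta/(2k^2)<\delta$, all sums are correct with probability at least $1-\delta$. On this event all nodes have the same iterates. They follow Nesterov's method for the $L$-smooth convex function $f/N$, with gradient errors of norm $\|e_k\|\le LR/(4k^3)$. For this iteration, Proposition 2 of [20], with exact proximal steps, states that

$$\frac{f(x_i(k))-f^\star}{N}\le\frac{2L}{(k+1)^2}\Big(\|x(0)-x^\star\|+\frac2L\sum_{t=1}^kt\,\|e_t\|\Big)^2.$$

The bracket is at most $R+\pi^2R/12<2R$, which gives the rate. The number of rounds is at most $\sum_{t\le k}\tau\log(4t^2/\delta)\le2\tau k\log(2k/\delta)$. Each rounded coordinate takes $O(1+\sqrt d\,k^3G/(LR))$ values, which gives the message length. ∎

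## V. One-Way Link Failures

### A. Model

The protocol above relies on a node knowing who heard it. We now let the two directions of each link fail independently, with the same probability. A node still receives the messages and identities of the nodes that it hears, but it is not told who hears it. Journeys follow the directions of the links. The rest of the communication model is unchanged.

Given $N\ge8$ and an integer $1\le B\le N$, consider the following network. It has $m=\lceil\sqrt{N/B}\,\rceil$ *relays* and $N-m$ *sensors*. Links between relays never fail. Each link from a sensor to a relay, and each link from a relay to a sensor, is online independently with probability $1/m$. There are no other links.

### B. Lower bound

*Theorem 8.* This network has $T\le5$. Suppose that a protocol with $B$-bit messages lets each node output the sum of $N$ input bits with probability at least $3/4$, for every input. Then it has at least $\frac1{800}\sqrt{N/B}$ rounds.

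The protocol may use the law of the network, shared randomness, and unlimited memory and computation.

Take $B$ to be a sufficiently large multiple of $\log N$. If the two directions of each link fail together, Theorem 1 computes the sum on this graph in $N^{o(1)}$ rounds. If they fail independently, with the same probabilities, $\Omega(\sqrt{N/\log N})$ rounds are necessary. The lower bound also applies to approximate consensus, since an estimate of the average with error below $1/(2N)$ determines the sum.

## VI. Proof of Theorem 8

In two rounds, a sensor reaches some relay with probability at least $1-e^{-2}$. One more round informs all relays, and two more reach a given sensor with probability at least $1-e^{-2}$. As $(1-e^{-2})^2>1/2$, we have $T\le5$.

Let the protocol have $r$ rounds; clearly $r\ge1$. If $r>m/2$ there is nothing to prove, so assume $r\le m/2$. We show that, unless the relays say a great deal, their messages look almost the same as if some sensor had never been heard.

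**Step 1. A product structure.** Give the relays input zero and the sensors independent uniform bits $x_i$. Let $Z$ consist of all coins and the states of all links from relays to sensors. Let $\Pi$ consist of all relay messages and the parity of the output of relay 1. Thus $\Pi$ has $rmB+1$ bits. Put $V=(x,Z,\Pi)$.

Let $Y_{ij}$ be the set of rounds in which relay $j$ hears sensor $i$, and let $\xi_{ij}=\mathcal I_{\{Y_{ij}=\emptyset\}}$. The $Y_{ij}$ are independent of each other and of $(x,Z)$, and

$$\theta:=\mathbb P(\xi_{ij}=1)=(1-1/m)^r\ge1/2.$$

A message of sensor $i$ is determined by $x_i$, $Z$, and the earlier relay messages. So a message or output of relay $j$ is determined by $Z$, the earlier relay messages, the column $Y_{\cdot j}$, and those $x_i$ for which $\xi_{ij}=0$.

For fixed $(x,Z)$, the event that $\Pi$ takes a given value is therefore an intersection of $m$ events, the $j$-th of which depends only on $Y_{\cdot j}$. Hence the columns are independent given $V$. Define

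$$\Lambda_{ij}:=\mathbb P(\xi_{ij}=1\mid V)/\theta.$$

By Bayes' rule, for any set $S$ of relays, $\prod_{j\in S}\Lambda_{ij}$ is the density of the law of $V$ conditioned on $\{\xi_{ij}=1\text{ for all }j\in S\}$, relative to its unconditional law. In particular,

$$\mathbb E\Lambda_{ij}=1,\qquad\mathbb E[(\Lambda_{ij}-1)(\Lambda_{ij'}-1)]=0\quad(j\ne j').\tag{8}$$

**Step 2. An information bound.** Write $I(\cdot\,;\cdot)$ for mutual information in nats. The $\xi_{ij}$ are independent, so

$$\sum_{i,j}I(\xi_{ij};V)\le I(\xi;V)=I(\xi;\Pi\mid x,Z)\le(rmB+1)\log2\le2rmB.$$

Pinsker's inequality gives $I(\xi_{ij};V)\ge2\theta^2\,\mathbb E(\Lambda_{ij}-1)^2\ge\frac12\mathbb E(\Lambda_{ij}-1)^2$. There are at least $N/2$ sensors. Hence some sensor $i$ satisfies

$$s:=\sum_j\mathbb E(\Lambda_{ij}-1)^2\le\frac{8rmB}N.\tag{9}$$

**Step 3. Silencing sensor $i$.** Put $D_1=\sum_j(\Lambda_{ij}-1)$ and $D_2=\sum_j(\Lambda_{ij}-1)^2$. We claim that

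$$\Big(1-\prod_j\Lambda_{ij}\Big)_+\le|D_1|+4D_2.\tag{10}$$

This is clear if $D_2>1/4$. Otherwise $|\Lambda_{ij}-1|\le1/2$ for all $j$. Since $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, we get $1-\prod_j\Lambda_{ij}\le-\sum_j\log\Lambda_{ij}\le-D_1+D_2$, which proves (10).

By (8), $\mathbb ED_1^2=\mathbb ED_2=s$. The expectation of the left side of (10) is the total variation distance between the law of $V$ and its law given that no relay ever hears $i$. This distance is thus at most $\sqrt s+4s$.

Under the conditional law, $x_i$ is uniform and independent of the other bits, $Z$, and $\Pi$ jointly. The parity recorded in $\Pi$ is then correct with probability $1/2$. Under the true law it is correct with probability at least $3/4$. Therefore $\sqrt s+4s\ge1/4$, which forces $s>1/50$. Now (9) and $m\le2\sqrt{N/B}$ give

$$r>\frac N{400\,mB}\ge\frac1{800}\sqrt{N/B}.\qquad∎$$

## VII. Discussion and Extensions

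**Relaxing knowledge of the law.** For independent links and for pairwise gossip, the nodes can learn the law once, knowing only $N$ and $T$. An upper bound on $T$ may be used in its place.

Let $H=TN^{o(1)}$, with $H\ge2T$, bound the length of a counting protocol with success probability $0.9$ on networks with flooding time at most $2T$ and $\gamma\le1$. The nodes record link frequencies during $n_0=\lceil200HN^2/\delta\rceil$ rounds and flood them one at a time. The frequencies define a law $\widehat P$ of the same type as the true law $P$.

Bounding relative entropy by the $\chi^2$ divergence, link by link in the independent case, gives $\mathbb E\,\mathrm{KL}(\widehat P\|P)\le N^2/n_0$. By the Markov and Pinsker inequalities, with probability at least $1-\delta$ the two laws of $H$ consecutive rounds are within $0.05$ in total variation. Under $P$, journeys of length $2T$ exist with probability at least $3/4$, so $\widehat P$ has flooding time at most $2T$. The counting protocol designed for $\widehat P$ then succeeds under $P$ with probability at least $0.85$. This is enough for the majority votes in Section IV-B.

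For fixed $\delta$, the preparation takes $N^{2+o(1)}T\log(2T)$ rounds. It is paid once, independently of the data and of the required accuracy.

**Memory.** The recursion has depth $O(\log N)$, and each level keeps $O(\log N)$ words. A count thus needs $O(\log^3N)$ bits of working memory per node, apart from the clock and the read-only description of the protocol.

**Other methods.** All nodes obtain the same exact sum. So any centralized method that accesses the costs only through sums of local vectors can be run in the same way as Algorithm 1. The bound $G$ is used only to fix the range of the quantizer.

**What remains open.** We do not know whether the term $\gamma$ is necessary for strongly correlated symmetric failures. We also do not know whether the factor $N^{o(1)}$ can be made polylogarithmic, or whether the preparation for an unknown law can be done in $TN^{o(1)}$ rounds. Theorem 1(b) bounds the cost of one averaging step; it is not a lower bound for the whole product $\tau k$ in Theorem 2.

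## VIII. Example

Our constants are large and the results are asymptotic, so we give an analytical example in place of a simulation.

**Setup.** Let $N$ be even and split the nodes into two equal halves. Inside each half, every link is online independently with probability $1/N$. One reliable link joins the halves. Here $\gamma=1$.

**Flooding time.** Consider one half alone. Put weight $1/2$ on each online link that shares no node with another online link. A given link has this property with probability at least $1/(eN)$, so these weights give $1-\overline\mu^2\ge1/(4e)$. By (1), each half has flooding time $O(\log N)$. Joining journeys through the reliable link gives $T=O(\log N)$.

**Comparison.** Let $u$ equal $1$ on one half and $-1$ on the other. Every symmetric stochastic matrix $W$ supported on the network satisfies $u^\top Wu\ge N-4$. Hence $1-\overline\mu\le4/N$ for every choice of weights, and mD–NC spends $\Omega(N)$ rounds per gradient step. Even a full square-root acceleration would leave order $\sqrt N$. Every spanning tree contains a link that is online with probability $1/N$, so summing along a fixed tree takes $\Omega(N)$ rounds. Algorithm 1 spends $N^{o(1)}\log(2k/\delta)$ rounds on step $k$.

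## IX. Conclusion

We determined, up to a factor $N^{o(1)}$, the time needed to average with short messages on every network with independent symmetric link failures and for every pairwise gossip scheme. It is the time a rumor needs to cross the network. The same quantity replaces the inverse spectral gap in the cost of a distributed Nesterov method. When the two directions of a link fail independently, averaging with short messages can take polynomial time even though rumors spread in constant time.

## Appendix: Proof of Lemma 6

**Protocol.** Only pairs inside a piece are marked. Fix a piece $\mathcal P$, and let $v_C$ be the input of cluster $C$. The cluster holds an integer $z_C$, initially $N^8v_C$. Repeat the following $S:=\lceil320\phi^{-2}\log N\rceil=O(\log^3N)$ times.

1. Throughout a window, the nodes of $C$ broadcast $y_C=\lfloor z_C/(8\nu_C)\rfloor$.
2. For each mark between $C$ and $C'$, the endpoint in $C$ records $y_{C'}-y_C$.
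3. By SUM, the cluster adds all its records to $z_C$.

Finally, $C$ outputs the integer nearest to $\nu(\mathcal P)z_C/(N^8\nu_C)$. The running time is as claimed. We analyze the iteration over the integers, and check at the end that words suffice.

**Mean square contraction.** For $x\in\mathbb R^{\mathcal P}$ put

$$\|x\|_\nu^2=\sum_C\nu_Cx_C^2,\qquad\mathcal E(x)=\sum_{\{C,C'\}\subseteq\mathcal P}q_{CC'}(x_C-x_{C'})^2.$$

Call $x$ *centered* if $\sum_C\nu_Cx_C=0$. Cheeger's inequality [21] states that a reversible Markov chain with conductance at least $\phi$ has second largest eigenvalue at most $1-\phi^2/2$. Apply it to the chain that moves from $C$ to $C'$ with probability $q_{CC'}/\nu_C$ and otherwise stays. By (4), we get $\mathcal E(x)\ge\frac{\phi^2}2\|x\|_\nu^2$ for centered $x$.

Using the marks of window $t$, define

$$(\Phi_tx)_C=x_C-\frac1{8\nu_C}\sum_{C'}X_{CC'}(x_C-x_{C'}).$$

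The maps $\Phi_t$ are independent. They fix constants and preserve centered vectors. For fixed $C$, write $\Delta_{C'}=x_C-x_{C'}$. Lemma 3 and the Cauchy–Schwarz inequality give

$$\mathbb E\Big(\sum_{C'}X_{CC'}|\Delta_{C'}|\Big)^2\le\sum_{C'}q_{CC'}\Delta_{C'}^2+2\Big(\sum_{C'}q_{CC'}|\Delta_{C'}|\Big)^2\le3\nu_C\sum_{C'}q_{CC'}\Delta_{C'}^2.$$

Expanding the square, for centered $x$ we obtain

$$\mathbb E\|\Phi_tx\|_\nu^2\le\|x\|_\nu^2-\tfrac14\mathcal E(x)+\tfrac6{64}\mathcal E(x)\le\rho\,\|x\|_\nu^2,\qquad\rho:=1-\phi^2/16.$$

Let $\Psi(t,s)$ be the restriction of $\Phi_t\cdots\Phi_{s+1}$ to centered vectors. Summing over an orthonormal basis gives $\mathbb E\|\Psi(t,s)\|_\nu^2\le|\mathcal P|\rho^{t-s}$ for the operator norm. The sizes of all pieces add up to at most $N$. By Markov's inequality, except with probability $(S+1)^2/N$, every piece satisfies

$$\|\Psi(t,s)\|_\nu\le N\rho^{(t-s)/2}\qquad(0\le s\le t\le S).\tag{11}$$

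Assume that (11) holds and that all calls of SUM succeed. This event does not depend on the inputs, and for large $N$ its probability is at least $1-N^{-1/2}$.

**Rounding errors.** Let $x_C(t)=z_C/\nu_C$ after $t$ windows. The sum of the $z_C$ is conserved, so the $\nu$-weighted mean of $x(t)$ is always

$$\overline x=\frac{N^8}{\nu(\mathcal P)}\sum_{C\in\mathcal P}v_C.$$

In window $t$ we have $y=x(t-1)/8-\epsilon_t$, where the entries of $\epsilon_t$ lie in $[0,1)$. Therefore

$$x(t)=\Phi_tx(t-1)+8(I-\Phi_t)\epsilon_t.$$

The last term is centered. Since $\|\epsilon_t\|_\nu\le N$, its norm is at most $8(1+N)N\le16N^2$ by (11). Also $\|x(0)-\overline x\mathbf 1\|_\nu\le\|x(0)\|_\nu\le N^9$. Unwinding the recursion gives

$$\|x(t)-\overline x\mathbf 1\|_\nu\le N^{10}\rho^{t/2}+16SN^3.\tag{12}$$

Since $\rho^{S/2}\le N^{-10}$, the right side is at most $N^4$ at $t=S$. As $\nu_C\ge1$, each output differs from $\sum_{C\in\mathcal P}v_C$, before rounding, by at most $N^2\cdot N^4/N^8<1/2$. The rounded output is thus exact.

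Finally, (12) and $\overline x\le N^9$ give $|z_C|\le2N^{12}<2^{\lambda-1}$ at all times. So each $z_C$ is determined by its residue modulo $2^\lambda$, and the computation with words agrees with the one over the integers. ∎

## References

[1] D. Jakovetić, J. Xavier, and J. M. F. Moura, "Convergence rates of distributed Nesterov-like gradient methods on random networks," arXiv:1308.0916, 2013.

[2] S. Boyd, A. Ghosh, B. Prabhakar, and D. Shah, "Randomized gossip algorithms," *IEEE Trans. Inf. Theory*, 2006.

[3] K. Scaman, F. Bach, S. Bubeck, Y. T. Lee, and L. Massoulié, "Optimal algorithms for smooth and strongly convex distributed optimization in networks," *ICML*, 2017.

[4] D. Kovalev, E. Gasanov, P. Richtárik, and A. Gasnikov, "Lower bounds and optimal algorithms for smooth and strongly convex decentralized optimization over time-varying networks," arXiv:2106.04469, 2021.

[5] D. Dvinskikh, A. Novitskii, D. Yarmoshik, A. Rogozin, V. Matyukhin, and A. Gasnikov, "Accelerated consensus and decentralized optimization over slowly varying networks," arXiv:2609.33824, 2026.

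[6] M. Even, R. Berthier, F. Bach, N. Flammarion, P. Gaillard, H. Hendrikx, L. Massoulié, and A. Taylor, "A continuized view on Nesterov acceleration for stochastic gradient descent and randomized gossip," arXiv:2106.07644, 2021.

[7] D. Mosk-Aoyama and D. Shah, "Fast distributed algorithms for computing separable functions," *IEEE Trans. Inf. Theory*, 2008.

[8] B. Haeupler, "Analyzing network coding gossip made easy," *STOC*, 2011.

[9] K. Jung, D. Shah, and J. Shin, "Distributed averaging via lifted Markov chains," *IEEE Trans. Inf. Theory*, 2010.

[10] H. Narayanan, "Distributed averaging in the presence of a sparse cut," *PODC*, 2008.

[11] R. Gallager, P. Humblet, and P. Spira, "A distributed algorithm for minimum-weight spanning trees," *ACM Trans. Program. Lang. Syst.*, 1983.

[12] R. Kannan, S. Vempala, and A. Vetta, "On clusterings: Good, bad and spectral," *J. ACM*, 2004.

[13] G. Goranci, H. Räcke, T. Saranurak, and Z. Tan, "The expander hierarchy and its applications to dynamic graph algorithms," *SODA*, 2021.

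[14] M. Elkin and D. Peleg, "$(1+\epsilon,\beta)$-spanner constructions for general graphs," *SIAM J. Comput.*, 2004.

[15] F. Kuhn and R. Oshman, "The complexity of data aggregation in directed networks," *DISC*, 2011.

[16] B. Chen, H. Yu, Y. Zhao, and P. B. Gibbons, "The cost of fault tolerance in multi-party communication complexity," *PODC*, 2012.

[17] Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar, "An information statistics approach to data stream and communication complexity," *J. Comput. Syst. Sci.*, 2004.

[18] T. S. Jayram, "Hellinger strikes back: A note on the multi-party information complexity of AND," *APPROX-RANDOM*, 2009.

[19] D. Jakovetić, J. Xavier, and J. M. F. Moura, "Weight optimization for consensus algorithms with correlated switching topology," *IEEE Trans. Signal Process.*, 2010.

[20] M. Schmidt, N. Le Roux, and F. Bach, "Convergence rates of inexact proximal-gradient methods for convex optimization," *NIPS*, 2011.

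[21] A. Sinclair and M. Jerrum, "Approximate counting, uniform generation and rapidly mixing Markov chains," *Inf. Comput.*, 1989.
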